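\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\net}{\mathcal N}
\title{A subquadratic pumping lemma for non-cooperative self-assembly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In Winfree's abstract Tile Assembly Model at temperature 1, a path that can grow in all assemblies and goes far enough from the seed is pumpable. With $n$ tile types and a seed of $s$ tiles, the best published value of ``far enough'' is $(8n)^{4n+1}(5s+6)$, and the best lower bound is $\Omega(n\log n)$. We prove the bound $O(s+n(n+s)^{3/4}\log(n+s))$ for all systems, directed or not. For paths that never retreat by more than $O(n)$, we prove the optimal bound $O(s+n\log n)$.
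\end{abstract}

\section{Introduction}

One way to understand a chemical process is to try to program it, and to find out which programs cannot be written. The abstract Tile Assembly Model~\cite{Win,RW} does this for crystal growth. Square tiles carry glues on their sides, and attach one at a time to an assembly that starts from a seed. When a tile can be required to match two neighbors, the model simulates Turing machines, and a few tile types can build huge shapes.

\paragraph{Temperature 1}
In the non-cooperative model, a single matching glue is enough. Growth can then be controlled only by placing obstacles in its way. This suffices for computation in three dimensions~\cite{CFS}. In the plane, Meunier and Regnault~\cite{MR13} formulated a pumping lemma: a path that can grow in all assemblies, and goes beyond some constant distance, has a segment that can be repeated forever. That constant measures how much a reliable program can reuse its tile types.

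\paragraph{Relation to other works}
Doty, Patitz and Summers~\cite{DPS} conjectured a pumping property for directed systems, those with a single terminal assembly; these systems are classified in~\cite{DPS,MR21}. Write $n$ for the number of tile types and $s$ for the size of the seed. Meunier, Regnault and Woods~\cite{MRW} proved the pumping lemma with the constant $(8n)^{4n+1}(5s+6)$. They asked to narrow the gap with the lower bound $\Omega(n\log n)$ of Meunier and Regnault~\cite{MR19}. Ivanov and Regnault~\cite{IR} obtained a linear bound for directed systems whose terminal assembly is finite.

We reuse several ideas from these papers. Visibility comes from~\cite{MR13,MW}. Lemma~\ref{shield} is the shield lemma of~\cite{MRW}, extended to rays of any slope and given a different proof. Our envelopes are the right-priority paths of~\cite{MW,MRW}, known in percolation as lowest crossings. Translated suffixes serve as obstacles in~\cite{IR}, and periodic networks generated by repeated types appear in~\cite{DPS,MR21}. The geometric decay in Section~\ref{short} is suggested by the construction of~\cite{MR19}.

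\subsection{Main result}

We place a tile of the seed at the origin and use the $\ell_\infty$ distance. A path is \emph{fragile} if some producible assembly prevents it from growing. Below, $C$ is an absolute constant.

\begin{theorem}\label{main}
Let $(T,\sigma,1)$ be a tile assembly system with $n$ tile types and a seed of $s$ tiles. Every producible path that reaches distance
\[ C\bigl(s+n(n+s)^{3/4}\log(n+s)\bigr) \]
from the origin is pumpable or fragile.
\end{theorem}

For a single seed tile this is $O(n^{7/4}\log n)$. The coefficient of $s$ no longer depends on $n$.

Stop a path when it first reaches a given distance, and rotate the plane so that this happens on the east side. Its \emph{retreat} is the largest distance by which it then lies west of one of its earlier tiles, at any time.

\begin{theorem}\label{opt}
If a producible path reaches distance $C\bigl(s+(n+L)\log(n+s+L)\bigr)$ with retreat at most $L$, then it is pumpable or fragile.
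\end{theorem}

For $L=O(n)$ this is $O(s+n\log n)$, which is optimal. Indeed, the path of~\cite{MR19} has width $\Omega(n\log n)$ and retreat $O(n)$, and is neither pumpable nor fragile. A straight line aimed at the far wall of a hollow seed gives $\Omega(s)$. We do not know whether $O(s+n\log n)$ holds for all paths.

\section{Definitions and basic properties}

\subsection{Assemblies and paths}

A \emph{tile} is a position of $\Z^2$ with a type in $T$. Neighboring tiles \emph{bind} if their abutting glues are equal and of positive strength. An \emph{assembly} is a set of tiles, at distinct positions, whose binding graph is connected. At temperature 1, the \emph{producible} assemblies are those containing $\sigma$. Two sets of tiles \emph{conflict} if they put different types at some position, and \emph{agree} otherwise.

A \emph{path} $P=P_1P_2\cdots$ is a sequence of tiles at distinct positions, each binding to the next. It is \emph{producible} if it avoids $\sigma$ and $P_1$ binds to $\sigma$. It is \emph{fragile} if it conflicts with a producible assembly. It is \emph{pumpable} if there are $a<b$ such that $P_a$ and $P_b=P_a+u$ have the same type, and
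\[ P_{[1,b]}\,(P_{(a,b]}+u)\,(P_{(a,b]}+2u)\cdots \]
is a producible path. The pumped path must thus be self-avoiding, as in~\cite{MRW}; this implies pumpability in the sense of~\cite{MR13}.

A producible path that is neither pumpable nor fragile is \emph{resistant}. Its prefixes are resistant, and it agrees with every producible assembly.

\subsection{Paths as curves}

We draw tiles as lattice points and bonds as unit segments. A producible path becomes a simple curve, traversed at unit speed, and we identify its points with their times. We write $P[p,q]$ for the arc from $p$ to $q$. The drawing of $\sigma$, of a bond to $P_1$, and of $P$ up to time $t$ is the connected set $K_t$. The seed and $P_1$ lie within distance $s$ of the origin.

Two points $p$ and $q=p+v$ of $P$, with $0\neq v\in\Z^2$, are \emph{twins} if they are interior to edges that have the same direction and whose heads have the same type.

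\begin{lemma}[Envelope]\label{env}
Let $e$ be a simple polygonal arc, possibly through the point at infinity. Let $A,B$ be polygonal arcs that join the ends of $e$ and otherwise avoid it. Fix a side of $e$. Then $A\cup B$ contains an arc $E$ joining the ends of $e$, such that the closed disc bounded by $e\cup E$ on that side lies in the corresponding discs for $A$ and for $B$.
\end{lemma}
\begin{proof}
In the plane graph $e\cup A\cup B$, the edge $e$ is on a cycle. So the boundary of the face on the chosen side of $e$ contains a cycle $e\cup E$. This face lies in both discs.
\end{proof}

\begin{lemma}[Mixing]\label{mix}
Let $A,B$ be paths with the same first tile, and $E$ an arc in the union of their drawings that starts there. Suppose that every path that starts with this tile and runs along $E$ agrees with $A$ and $B$. Then $E$ carries a path that agrees with both. In particular, $A$ and $B$ agree on $E$.
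\end{lemma}
\begin{proof}
Proceed along $E$. The next edge belongs to $A$ or to $B$; add the tile that this path has at its end. By hypothesis, it agrees with both.
\end{proof}

\subsection{Free loops}

We use the classical fact that a simple closed curve on a cylinder winds around it at most once.

Fix $0\ne u\in\Z^2$. An index $a\le t$ is \emph{hidden at $t$} if $P_a+ku\in K_t$ for some $k\ge1$. A \emph{free loop} is a pair $a<b$ such that $P_b$ is at the position of $P_a+u$ and no index of $(a,b]$ is hidden at $b$. If the two ends of a free loop have the same type, then $P$ is pumpable.

The \emph{descent} from an index $t_0$ runs as follows. Given $t_m$, let $a_m$ be the largest index hidden at $t_m$; if there is none, put $a_m=0$ and stop. Take the largest $k_m$ with $P_{a_m}+k_mu\in K_{t_m}$, and call this position the \emph{hit}. If the hit is that of $P_d$ with $d<a_m$, continue with $t_{m+1}=d$. Otherwise stop. The \emph{trace} lists the tiles with indices in the intervals $(a_m,t_m]$, in decreasing order.

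\begin{lemma}\label{desc}
The tiles of the trace are pairwise incongruent modulo $u$, and the first is congruent to $P_{t_0}$. If the last hit is $P_d$ with $d>a_m$, then $(a_m,d)$ is a free loop.
\end{lemma}
\begin{proof}
Two tiles from one interval are incongruent, since otherwise one would be hidden. In the last statement, $P[a_m,d]$ therefore projects to a simple closed curve modulo $u$, and $k_m=1$.

Translate the $m$-th interval by $-(k_0+\dots+k_{m-1})u$. The trace becomes a walk in $\Z^2$, starting at $P_{t_0}$. Consider its first repetition modulo $u$, between $P_e$ in interval $m$ and $P_c$ in interval $m'>m$. The walk between them winds $j$ times, with $|j|\le1$. So the position of $P_c$ is $P_e+(k_m+\dots+k_{m'-1}+j)u$. The coefficient is nonnegative, and nonzero because $c\neq e$. Thus $e$ is hidden at $t_m$, a contradiction.
\end{proof}

\begin{corollary}\label{long}
Suppose that $a<b$, that $P_b$ is at the position of $P_a+u$, and that $P_{[a,b]}+ku$ misses $K_a$ for all $k\ge1$. Then there is a free loop $(a',b')$ with $a\le a'<b'\le b$.
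\end{corollary}
\begin{proof}
Descend from $b$. While $a_m\ge a$, the hit is a tile of $P$ after $a$. So either we find the loop, or $P_a$ enters the trace. The latter is impossible, as $P_a$ is congruent to its first tile.
\end{proof}

\section{Roadmap of this paper}

Section~\ref{straight} confines a resistant path to a strip of height $H=O(n+s)$. Section~\ref{bypass} shows that it cannot be bypassed over more than $O(n)$ columns.

Section~\ref{short} treats paths with short retreats. Each stretch of such a path allows two translates of its remainder to grow, one on each side. These translations compose. If their offsets did not decrease geometrically, a composite translate would cross the path and bypass it. So there are only logarithmically many stretches.

Section~\ref{bays} bounds the retreats. A retreat encloses a bay, and a thin bay can be bypassed. There is not enough room in the strip for many thick bays.

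\section{Resistant paths are almost straight}\label{straight}

\subsection{Shields of any slope}

\begin{lemma}\label{shield}
Let $p<q\le r$ be points of a producible path $P$, each on a line of direction $d$ with no lattice point, such that $p$ and $q=p+v$ are twins. Suppose that $K_r$ misses the open rays $l_p,l_q$ from $p,q$ in direction $-d$, and the open ray $\lambda$ from $r$ in direction $d$. If $\lambda-v$ misses $P[p,r]$, then $P$ is pumpable or fragile.
\end{lemma}
\begin{proof}
Choose affine coordinates in which $d$ points north and $v$ east.

\emph{Finding a loop.} An \emph{exit} at time $t\in[q,r]$ is a simple polygonal curve $\rho$ that leaves $P(t)$ without containing it, ends with a ray to the north, and satisfies:
\begin{center}
(a) $\rho$ misses $K_t$, $l_p$ and $l_q$;\qquad (b) $\rho-v$ misses $P[p,t]$ and $\rho$.
\end{center}
The ray $\lambda$ is an exit at time $r$.

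Given an exit, let $U$ be the open east side of the curve $c=l_q\cup P[q,t]\cup\rho$. The ray $l_p$ lies on the west side, hence so does the connected set $K_q\setminus\{q\}$. The curve $\rho-v$ misses $l_p\cup P[p,t]\cup\rho$ and lies west of it, whereas $l_q$ lies east of it. So $\rho-v$ misses $c$, and it too lies west of $c$.

Let $z$ be the last point of $P[p,t]\cup\rho$ such that $z+kv\in K_t$ for some $k\ge1$; note that $p$ is such a point. Take $k$ maximal, and let $\rho'$ be the part of the curve after $z$. We claim that $\rho'+jv\subset U$ for all $j\ge1$. This curve misses $K_t$ and ends in $U$, so it suffices that $\rho'+(j-1)v$ miss $l_p$ and $\rho-v$. For $j=1$ this follows from (a), (b) and the hypothesis on $l_p$. For larger $j$ it follows by induction, since both curves are west of $c$.

Hence $z+kv=P(b)$ with $b\in[q,t]$. Unless $z=P(a)$ with $a<b$, the curve $\rho'+kv$ is an exit at time $b$. Indeed, it lies in $U$, the curve $\rho'+(k-1)v$ misses $P[p,b]$, and $\rho'+v$ misses $\rho'$. Neither $P(b)$ nor any point of the new exit has a translate by a positive multiple of $v$ in $K_b$. So from the second round on, $z$ lies on $P$ before $t$, and each new exit is earlier by at least 1.

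Eventually, then, $z=P(a)$ with $a<b$. No two points of $P(a,b]$ are congruent modulo $v$, so $k=1$. The curve $\gamma=\bigcup_{j\ge0}(P(a,b]+jv)$ is simple, and misses $l_p$, $K_a$ and $K_b-v$. If $a$ is interior to an edge, then the edge at $b$ has the same direction, and we move $a$ and $b$ to the heads of these edges.

\emph{Comparing types.} Assume that $P$ is not fragile. Apply Lemma~\ref{env} to $A=P[p,a]$, $B=P[q,b]-v$ and $e=l_p\cup\{\infty\}\cup\gamma$, on the side that does not contain the half-edge entering $p$. Apart from $p$, the connected sets $K_p$ and $K_q-v$ lie outside the discs of $A$ and $B$ respectively. So the envelope $E$ avoids both. A path that starts with the head of the edge at $p$ and runs along $E$ therefore extends $P$ from $p$, and its translate by $v$ extends $P$ from $q$. Both agree with $P$. By Lemma~\ref{mix}, $P_a$ and $P_b$ have the same type, and $P$ is pumpable.
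\end{proof}

\subsection{The strip}

Put $D=s+4n$ and $H=12D$.

\begin{lemma}\label{uturn}
Let $h$ be a linear form of $\ell_1$ norm 1. Once a resistant path has exceeded the level $h=D$, it never goes below the minimum of $h$ on the seed and on its earlier points. In particular, it cannot both exceed $D$ and go below $-D$.
\end{lemma}
\begin{proof}
Call a level \emph{generic} if it contains no lattice point. Let $t_1$ be the first visit to a generic level $c$ just above $D$, and $\mu=\min_{K_{t_1}}h\le0$. Suppose that $P$ later goes below $\mu$. Take $t_2$ on a generic level, just after this first happens.

On each generic level in $(s,c)$, select the earlier of the two extreme points of $K_{t_2}$. Record on which side it is extreme, the direction of its edge, the type of the head, and its difference in level with the head. These data range over intervals of total length $2\cdot 2n<c-s$, and depend on the level by piecewise translation. So two selected points $p<q=p+v$ are twins, extreme on the same side.

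If $h(v)>0$, Lemma~\ref{shield} applies with $r=t_2$. If $h(v)<0$ and $q<t_1$, it applies with $r=t_1$. In the remaining case, let $q'>q$ be the other extreme point on the level of $q$. The arc $P[q,q']$ and the two outward rays form a curve in $\{h\ge\mu\}$ that misses $K_q\setminus\{q\}$. This connected set lies above the curve, because of the free ray at $p$. It also lies below, because it has a point of level $\mu$. This is a contradiction.
\end{proof}

\textbf{From now on}, $P^*$ is a resistant path that ends on first reaching distance $5R$, on the east side, with $R\ge100(n+s)$. We write $P$ for its prefix that ends on first reaching the column $R$. Our goal is to bound $R$.

\begin{lemma}\label{strip}
There is $\theta\in[-1,1]$ such that all points of $P^*$ satisfy $x\ge-D$ and $|\varphi|\le H/2$, where $\varphi(x,y)=y-\theta x$.
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{uturn}. Choose $\theta$ so that $\varphi$ vanishes at the end of $P^*$. Suppose that $\varphi=\delta>0$ at some point; then $\delta\le10R$. The form $\varphi-\delta x/(10R)$ has norm at most 3. It is at least $\delta/2$ at that point, and equals $-\delta/2$ at the end. So $\delta\le6D$. The other sign is symmetric.
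\end{proof}

\subsection{Visible edges}

For an integer $x$, \emph{line $x$} is the vertical line between columns $x-1$ and $x$. An edge crossing it is a \emph{north record} if it is higher than all earlier edges crossing it; \emph{south records} are symmetric. The \emph{front} of an edge is the largest abscissa reached up to and including that edge.

By Lemma~\ref{uturn}, a westernmost point of $\sigma\cup P$ is reached before $P$ passes column $D$. We attach to it a ray to the west, which we regard as part of the past. Following this ray and then the drawing gives a simple curve $\hat P$, which contains all edges on the lines $x>D$.

A point off $P$ with $s<x<R$ is \emph{south} of $P$ if a generic ray below it crosses $P$ an even number of times, and \emph{north} otherwise. A connected set off $P$ in this range lies on a single side.

\begin{lemma}\label{order}
If a prefix of $P$ ends with a north record on a line beyond $D$, then its lowest edges on the lines $x>D$ point east and occur in the order of $x$.
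\end{lemma}
\begin{proof}
Let $e$ be the lowest edge on line $x$. Let $\Sigma$ be the south-west side of the curve that follows $\hat P$ to the midpoint of $e$ and then goes south. The rest of the prefix does not cross this curve, and it ends outside $\Sigma$ because the ray above its last edge is free. So $e$ points east, and no later point is in $\Sigma$. The lowest edge on a line further west is joined to $\Sigma$ by its free ray, so it is earlier than $e$.
\end{proof}

\section{Bypasses}\label{bypass}

A \emph{bypass} of $P_d$ is a path that agrees with $\sigma\cup P$, avoids $P_d$, and joins an earlier tile of $P$ to a later one. It is a \emph{north} or \emph{south} bypass if all its tiles off $P$ lie on that side. An \emph{excursion to $P_d$} is a path that starts with a tile of $P$, ends at the position of $P_d$, and avoids $\sigma\cup P$ in between.

\begin{lemma}\label{exc}
If the inner tiles of an excursion to $P_d$ avoid a bypass of $P_d$, then its last tile is $P_d$.
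\end{lemma}
\begin{proof}
The seed, $P$ without $P_d$, the bypass and the excursion form a producible assembly.
\end{proof}

Put $W=25n$. For $D\le X\le R-W$, let $q$ be the first index with abscissa $X+W$. The \emph{window at $X$} consists of the tiles of $P_{[1,q]}$ east of column $X$.

\begin{lemma}\label{window}
Some assembly in the strip $X<x<X+2W$ shares a tile with $P_{[1,q]}$ and conflicts with it.
\end{lemma}
\begin{proof}
Suppose not. Let $Z$ be the strip $X+20n<x\le X+W$. A \emph{step} is a translate of a pair of consecutive tiles of $P_{[1,q]}$ in $Z$, taken in either order. Translating back gives:
\begin{center}
$(*)$\quad if $(y,y')$ is a step, no assembly within $18n$ columns of $y$ contains $y'$ and conflicts with $y$.
\end{center}

Let $\net$ be the set of tiles reachable from $P_q$ by steps. The steps define a connected graph on at most $n$ types. Let $\Lambda$ be the lattice of displacements of its closed walks. The tiles of a given type in $\net$ form one coset of $\Lambda$. The last $n+1$ tiles of $P_{[1,q]}$ are in $\net$, so $\Lambda\ne0$.

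\emph{Walks.} Fix a rooted spanning tree of this graph. Its fundamental loops have fewer than $2n$ steps and generate $\Lambda$. To join two tiles of $\net$, go to the root, perform suitable loops, and leave the root. Order the loops so as to move horizontally towards the target whenever possible. The walk then stays within $4n$ columns of the interval spanned by its ends.

\emph{Consistency.} Two conflicting tiles of $\net$ would be joined by a walk of width at most $8n$. A shortest walk of such width with conflicting ends, minus its first tile, is an assembly that violates $(*)$. So $\net$ is an assembly. It agrees with $P_{[1,q]}$ in $Z$, by our supposition applied to walks from $P_q$.

\emph{Rank 1.} Let $\Lambda=\Z u$ with $u_x\ge0$, and descend from $q$. Each move along $P$ goes west by at most 1, and no hit is further west than the tile it comes from. By induction, as long as the trace has at most $n+1$ tiles, all tiles and hits met are in $Z$ and in $\net$. Incongruent tiles of $\net$ have different types, so the trace has at most $n$ tiles. The descent thus stops at a hit in $Z$, which is not in the seed. This gives a free loop with equal types, and $P$ is pumpable.

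\emph{Rank 2.} Now $\net$ meets every column, and $\Lambda$ contains a vertical vector. So through each tile of $\net$ runs a bi-infinite vertical barrier in $\net$, within $4n$ columns of that tile.

We claim that any assembly sharing a tile with $\net$ agrees with $\net$. Otherwise some path leaves a tile $y_0\in\net$ and avoids $\net$ until it conflicts with a tile $y\in\net$. Barriers keep it within $9n$ columns of $y_0$. Add a walk from $y_0$ to $y$, stopped just before it first reaches $y$. The result violates $(*)$.

In particular, $\sigma\cup P^*$ agrees with $\net$. The path $P^*$ meets a barrier east of column $2(X+W)+D$, at a tile $P^*_b\in\net$. Its type is that of some $P_a$ with $a\le q$; let $u$ be the vector from $P_a$ to $P^*_b$. Then $P^*+u$ lies east of $X+W$. It shares a tile with $\net$, so it agrees with $\net$. Hence $\sigma\cup P_{[1,q]}\cup\net\cup(P^*+u)$ is producible, and $P^*+u$ agrees with $P^*$. By Corollary~\ref{long}, $P^*$ is pumpable. Both cases are contradictory.
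\end{proof}

\begin{corollary}\label{nobypass}
\textup{(i)} Some tile of the window at $X$ has no bypass in the half-plane $x\le X$.

\textup{(ii)} If $X+2W\le R$, some tile of the window lacks a north bypass or a south bypass.
\end{corollary}
\begin{proof}
In the assembly of Lemma~\ref{window}, follow a path from a shared tile to its first conflict with $P_{[1,q]}$, at $P_d$. The part before the conflict is producible together with $P_{[1,q]}$, so it agrees with $P$. The path therefore ends with a conflicting excursion to $P_d$. Its inner tiles are east of $X$ and, in case (ii), on one side of $P$. Apply Lemma~\ref{exc}.
\end{proof}

\section{Paths with short retreats}\label{short}

\begin{proposition}\label{decay}
Let $L\ge n$ and $x_0>D$. If $P$ never goes from a column $x\ge x_0$ to a column west of $x-L$, then $R\le x_0+O(L\log(LH))$.
\end{proposition}

We assume this hypothesis throughout the section, and place all constructions between columns $x_0+10L$ and $R-200L$. We will use two facts about translates of $P$.

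\emph{Splicing.} Suppose that two assemblies have exactly the tiles of $P+u$ in the strip $|x-m|\le L$. Then the part of the first in $x\le m$ and the part of the second in $x\ge m$ form an assembly. Indeed, any two tiles of $P+u$ on column $m$ are joined by $P+u$ inside the strip.

\emph{Order.} A translate of $P$ crosses a strip of width at least $10L$ by a single strand, which contains all its tiles at distance more than $L$ from the borders. So if two translates are disjoint in the strip, one is south of the other away from the borders. It has the lower lowest edge on each line, and the lower first arrival on each column. We say that $u$ is \emph{south} on an interval of columns if $P+u$ is disjoint from $P$ and south of it there, and similarly for \emph{north}.

\subsection{Shifts}

A \emph{shift by $u$ over $[X,X']$} is a producible assembly that coincides with $\sigma\cup P$ for $x\le X$ and with $P+u$ for $x\ge X'$.

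\begin{lemma}\label{shift}
For all $X$ and $\ell\ge10L$, there is a shift by some $u$ over some $[X,X']$, with $X'\le X+\ell+70L$, such that $u$ is south on $[X',X'+\ell]$. Moreover, $|u_x|\le3L$ and $|u_y|\le3L(H+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{order}, the lowest edges on the $n+1$ lines from $X+2L$ on point east. So two of their midpoints are twins $p$ and $q=p+v$, with $1\le|v_x|\le n$.

\emph{A first shift.} Take a column $Y\ge X+8L$. Follow $P$ from $p$, and $P-v$ from $q-v$, until each first reaches column $Y$. Extend the higher arc down this column to the end of the lower one. Apply Lemma~\ref{env}, where $e$ consists of the downward rays from $p$ and from that end, on the side between these rays. The envelope $E$ does not use the extension. As in Lemma~\ref{shield}, it avoids $K_p$ and $K_q-v$, and carries a path that agrees with $P$ and with $P-v$.

Exchanging $p$ and $q$ if necessary, the lower arc is that of $P-v$. The rest of $P-v$ stays east of $K_p$. So the seed, $P$ up to $p$, $E$ and the rest of $P-v$ form a shift by $-v$ over $[X,Y+2L]$.

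Taking $Y=X+8L$ gives a shift $S$ by $w=\pm v$ over $[X,X+10L]$. If $P$ and $P+w$ are disjoint on $[X+30L,X+60L+\ell]$, repeat the construction with $Y=X+40L$. It selects the translate with the lower first arrival, which is south, and we are done.

\emph{Multiples.} Otherwise $P$ and $P+w$ meet on a column $y$ of that interval. They agree there, because $S$ is producible; say $P_c+w=P_d$. Let $F$ be the suffix of $P$ from its first visit to column $y-10L$, and let $k$ be least with $k|w_x|>2L$.

We claim that $\gamma_j=\sigma\cup P\cup(F+w)\cup\dots\cup(F+jw)$ is an assembly for all $j\le k$. Given $\gamma_j$ with $j<k$, splice $S$ with $\gamma_j+w$ at column $X+12L$. The result is producible and contains $F+(j+1)w$, which therefore agrees with $P$. It agrees with the other translates, since they lie in $\gamma_j+w$. It is attached to $F+jw$ at $P_d+jw$. This proves the claim.

So $F$ agrees with $F\pm jw$ for $j\le k$. It follows that $P$ and $P\pm kw$ are disjoint east of $y$. Otherwise, since $k|w_x|>2L$, Corollary~\ref{long} would give a free loop in $F$, with equal types. Thus one of the vectors $\pm kw$ is south beyond $y+6L$. Write it as $u=kw'$ with $w'=\pm w$.

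Let $F'$ be the suffix of $P$ from its first visit to column $y-3L$, and $F''$ its part up to $\max(c,d)$. The translates $F'+jw'$, $j\le k$, agree with each other. They agree with $P$, because they lie in columns where $P$ coincides with $F$. Hence
\[ \sigma\cup P_{[1,\max(c,d)]}\cup\bigcup_{j=1}^{k}(F''+jw')\cup(F'+u) \]
is a shift by $u$ over $[X,y+6L]$. The bound on $u_y$ follows from $|v_y|\le|v_x|+H$.
\end{proof}

We call $[X',X'+\ell]$ the \emph{stretch} of the shift. Let $\gamma$ be a producible assembly that coincides with $\sigma\cup P$ up to $10L$ columns past the stretch. Splicing the shift $S$ with $\gamma+u$ in the stretch gives a producible assembly $S*\gamma$.

\subsection{Free shifts}

Use Lemma~\ref{shift} twice. Take $S_1$ over $[X_1,X_1']$ with $\ell=500L$, and $S_2$ over $[X_2,X_2']$ with $X_2=X_1'+10L$ and $\ell=200L$. An \emph{extension} is a producible assembly that coincides with $\sigma\cup P$ for $x\le X_1'+510L$. Say that $S_i$ is \emph{caught} if, for some extension $\gamma$, a path in $S_i*\gamma$ leads from $\sigma$ to a position of $P$ east of the stretch, within $x\le R-10L$. Otherwise $S_i$ is \emph{free}.

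\begin{lemma}\label{free}
At least one of $S_1,S_2$ is free.
\end{lemma}
\begin{proof}
Suppose that both are caught. For each, the catching path has a subpath that leaves $P$ west of the stretch, rejoins $P$ east of it, and avoids $P$ in between. This subpath is a south bypass of all tiles of $P$ in the stretch, except possibly within $L$ columns of its ends. Call these bypasses $\beta_1$ and $\beta$. Let $\beta$ go from $P_i$ to $P_j$, and let $u$ and $\gamma$ be the vector and the extension for $S_2$.

Translate the cycle $P_{[i,j]}\cup\beta$ by $-u$. On $[X_2'+5L,X_2'+195L]$, the path $P-u$ is north of $P$. Start from a tile of $P-u$ in the middle of this interval, and follow the cycle in each direction up to the first position of $P$. Such positions exist, since $\beta-u$ lies on $P$ whenever $\beta$ is in the stretch.

Going forward, we follow $P-u$ and then $\beta-u$ in reverse. The position found has abscissa at least $X_2'+195L$. If it is found on $P-u$, the types agree because $S_2$ is producible. If it is found on $\beta-u$, they agree because this part of $\beta-u$ lies in $\gamma$.

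Going backward, the position found has abscissa in $[X_2-4L,X_2'+5L]$. So $\beta_1$ bypasses the tile of $P$ there. The arc between our two positions is an excursion with north inner tiles. By Lemma~\ref{exc}, the types agree at this end too.

This arc is therefore a north bypass of all tiles of $P$ with abscissa in $[X_2'+10L,X_2'+190L]$, and $\beta_1$ is a south bypass of them. This contradicts Corollary~\ref{nobypass}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decay}]
Divide the available columns into rounds of $2000L$ columns. By Lemma~\ref{free} and its mirror image, round $r$ contains a free south shift by some $u_r$, followed by a free north shift by some $u'_r$.

Use as an extension either $\sigma\cup P$, or the splice of the north shifts of rounds $r+1$ and $r+2$. By freeness, the spliced assembly does not meet $P$ on its way from the stretch to the final interval $[R-100L,R-20L]$, nor in that interval. Hence $u_r$ and $u_r+u'_{r+1}+u'_{r+2}$ are south there. Symmetrically, $u'_r$ and $u'_r+u_{r+1}+u_{r+2}$ are north.

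Let $\mathcal U$ consist of these south vectors and the opposites of these north vectors. Let $b(x)$ be the height of the lowest edge of $P$ on line $x$. For $u\in\mathcal U$ and $R-80L\le x\le R-40L$,
\[ b(x-u_x)+u_y<b(x). \]
No nonempty sum of elements of $\mathcal U$, with repetitions allowed, is zero. Otherwise we could order its terms so that the horizontal partial sums stay within $9L$ of zero, and the inequalities would telescope to $0<0$.

So $\mathcal U$ lies in a cone of angle less than $\pi$, spanned by some $f,g\in\mathcal U$ with $\det(f,g)\ge0$. Put $\psi(u)=\det(f,u)+\det(u,g)$, or $\psi(u)=\langle f,u\rangle$ if $f$ and $g$ are parallel. On $\mathcal U$, the form $\psi$ takes positive integer values, bounded by a polynomial in $LH$. The positive integers $w_r=\psi(u_r)-\psi(u'_r)$ satisfy $w_r>w_{r+1}+w_{r+2}$. Hence there are $O(\log(LH))$ rounds.
\end{proof}

\section{Bounding the retreats}\label{bays}

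\subsection{Bays}

A \emph{bay} is a path drawn with two extra horizontal half-edges, at its first and last tiles, that end on the same line and from the same side. The open segment between these ends is the \emph{mouth}. We require that the mouth miss the drawing, and that the closed \emph{region} they enclose lie, along the mouth, on the side of the first tile.

A bay is \emph{robust} if every path that starts with its first tile and stays in its region agrees with it. Fix a column $X$. A robust bay is \emph{good} if some path in its region joins its first tile to its last within $x\le X$, and \emph{bad} otherwise.

Let $e<e'$ be edges of $P$ that cross a line beyond $D$ in opposite directions, and suppose that no edge before $e'$ crosses the line between them. They delimit a \emph{bay of $P$}. The past before $e$ is connected and unbounded, so it lies outside the region. Hence this bay is robust. If it is good, all its tiles east of $X$ have a bypass in $x\le X$.

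\begin{lemma}\label{bad}
Let $B$ be a bad robust bay whose mouth is on a line $y\le X$. There is a curve $\Gamma$ in the interior of its region, from the mouth to line $X+1$, with the following property. Each crossing of a line by $\Gamma$ lies on an open vertical segment inside the region, and any $m$ of these segments have total length at least $m^2/(8n)$.
\end{lemma}
\begin{proof}
We build bad robust bays $B=B^0,B^1,\dots$ with strictly decreasing regions. The lines cut the region of $B^i$ into cells. Consider the cell adjacent to the mouth. Each other vertical chord on its boundary cuts off a smaller bay. This bay is robust, since a path in it can be preceded by the earlier part of $B^i$.

If the cell is east of $X$, stop. Otherwise one of the smaller bays is bad: if all were good, their paths and the remaining tiles of $B^i$ would show that $B^i$ is good. Among the bad robust bays inside that one, with the same mouth and first tile, let $B^{i+1}$ have least area.

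The process ends with a mouth on line $X+1$. Join consecutive mouths through the cells to get $\Gamma$; the segments are the mouths.

Label each $B^i$, $i\ge1$, by its first tile type, the side of the mouth on which it lies, whether the mouth goes up or down from the first half-edge, and the length of the mouth. We claim that the labels are distinct. Suppose that $B^i$ and $B^j$ have the same label, with $i<j$, and translate $B^j$ so that their mouths coincide. By Lemmas~\ref{env} and~\ref{mix}, the envelope of the two is a bay inside both regions. It is robust, since a path in its region agrees with both. It is bad, since it lies in $B^i$ and has the same first and last tiles. Its area is at most that of $B^j$, which is less than that of $B^i$. This contradicts the choice of $B^i$.

So the lengths are distinct positive integers within each of $4n$ classes. The bound follows by convexity.
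\end{proof}

\subsection{Frequent retreats}

\begin{lemma}\label{area}
Suppose that $P$ crosses a line $y>D$ at edges with fronts $X_1,\dots,X_m$, where $X_1\ge y+\Lambda$ for an integer $\Lambda\geq1$, and $X_{i+1}>X_i+W$. Then $(m-1)\Lambda\le8nH$.
\end{lemma}
\begin{proof}
Fix $i<m$. By Corollary~\ref{nobypass}(i), some tile $P_d$ of the window at $X_i$ has no bypass in $x\le X_i$. Stop $P$ on its first visit to column $X_{i+1}+1$. This prefix crosses line $y$ both before and after $d$. So two crossings that are neighbors on the line satisfy $e<d<e'$. Their directions are opposite, since the corresponding part of $\hat P$, extended to the east, is a simple curve from west to east. They delimit a bay $B_i$ of $P$, which is bad for $X=X_i$ and lies in $x\le X_{i+1}$.

Apply Lemma~\ref{bad} to $B_i$. On each of the lines $y+1,\dots,y+\Lambda$, take the segment at the last crossing by its curve $\Gamma_i$. These segments have total length at least $\Lambda^2/(8n)$.

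Segments for $i<j$ are disjoint. Otherwise the rest of $\Gamma_j$ would lead from inside $B_i$ to line $X_j+1$, which is east of $B_i$. But it stays east of the mouth of $B_i$, and it avoids all points of $P$ up to the end of $B_j$. By Lemma~\ref{strip}, we get $(m-1)\Lambda^2/(8n)\le\Lambda H$.
\end{proof}

\subsection{Visible retreats}

Put $M=\lceil6n\sqrt H\rceil$.

\begin{lemma}\label{returns}
There is $M'=O(n\sqrt H)$ such that every record on a line $y>D+M$ has front at most $y+M'$.
\end{lemma}
\begin{proof}
Consider a record $e'$ on line $y$ other than the first. Let $X$ be the maximum of $y+2M$ and of the front of the previous record, north or south. We will show that the front of $e'$ is less than $X+W$.

This suffices. Indeed, from $y+2M$ up to the last front, any $W$ consecutive integers then include the front of a record. Use every other such interval in Lemma~\ref{area}, with $\Lambda=2M$. It shows that there are $O(\sqrt H)$ intervals.

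Suppose then that $e'$ has front at least $X+W$ and, by symmetry, that it is a north record. For a north record $r$, let $\Omega(r)$ be the north-west side of the curve that follows $\hat P$ to the midpoint of $r$ and then goes north. Between two consecutive north records on a line, $P$ stays on one side of the first curve. So they have opposite directions, and delimit a bay of $P$. Up to boundaries, its region is the symmetric difference of their sets $\Omega$.

The bay that ends with $e'$ contains the window at $X$, so it is bad by Corollary~\ref{nobypass}(i). Let $\Gamma$ be given by Lemma~\ref{bad}, and let $z$ be its end. Since $z$ is east of $X$, it is not in $\Omega(r)$ for any record $r$ of front at most $X$. Hence $z\in\Omega(e')$.

\emph{The gaps are large.} For $y\le x<y+2M$, let $r_x$ be the first north record on line $x$ with $z\in\Omega(r_x)$. Thus $r_y=e'$. Given $r_x$, let $r'$ be the last north record on line $x+1$ before it. The ray above $r'$ misses the curve of $r_x$ and lies outside $\Omega(r_x)$. So $\Omega(r_x)$ misses the curve of $r'$, and $\Omega(r_x)\subset\Omega(r')$. By induction, all $r_x$ exist, and $r_{x+1}$ is earlier than $r_x$.

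Let $c_x$ be the height of $r_x$, and $a_x$ that of the previous north record on line $x$. The bay between these two records contains $z$. For $x>y$ it does not contain the start of $\Gamma$, since the ray above that point misses its boundary. So $\Gamma$ crosses its mouth, and the segment of Lemma~\ref{bad} at that crossing lies in the mouth. Summing over $y+M\le x<y+2M$,
\begin{equation}\label{low}
\sum(c_x-a_x)\ge M^2/(8n).
\end{equation}

\emph{The gaps are small.} In the prefix ending with $e'$, consider the lowest edges on lines $y-M,\dots,y-1$. By Lemma~\ref{order}, they point east, are in order, and precede the lowest edge on line $y$, whose front is at most $X$. So they precede every $r_x$.

Pair each of them with the next one whose head has the same type. This gives at least $M/2$ pairs of twins. For each type, the sums of $\varphi(v)$ and of $v_x$ over its pairs telescope, to at most $H$ and $M$. So some pair, with vector $v$, has $0<v_x<M$ and
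\[ M\varphi(v)+v_xH\le4nH. \]

For $y+M\le x<y+2M$, apply Lemma~\ref{shield} to this pair and to the midpoint of $r_x$. Since $P$ is resistant, the ray above $r_x-v$ meets $P$ before $r_x$. At that time $r_{x-v_x}$ has not been placed, so $c_x-v_y\le a_{x-v_x}$. The numbers $a_x-\theta x$ lie in an interval of length $H$. Hence
\[ \sum(c_x-a_x)\le\sum(a_{x-v_x}+v_y-a_x)\le M\varphi(v)+v_xH\le4nH. \]
With~\eqref{low} this gives $M^2\le32n^2H$, a contradiction.
\end{proof}

\subsection{All retreats}

\begin{lemma}\label{retreat}
Every edge of $P$ crossing a line $y>D+M$ has front at most $y+O(nH^{3/4})$.
\end{lemma}
\begin{proof}
Let $e$ be such an edge, with front $Y$, and put $\Lambda=\lfloor(Y-y)/2\rfloor$. Take a line $x$ with $y+\Lambda\le x<Y-M'$. By Lemma~\ref{returns}, the lowest and highest edges of $P$ on it have front at most $x+M'$, so they precede $e$.

The arc of $P$ between them and their two outward rays cut the plane. The rest of $P$ does not cross this cut and ends on its east side, so $e$ is on that side. Therefore the arc crosses line $y$, at an edge with front in $[x,x+M']$.

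Let $x$ vary in steps of $M'+W+1$. We obtain at least $(\Lambda-M')/(M'+W+1)$ crossings as in Lemma~\ref{area}. It follows that $\Lambda=O(M'+\sqrt{nHM'})=O(nH^{3/4})$.
\end{proof}

\section{Conclusion of the proof}

Let $P^*$ be a resistant path that ends on first reaching distance $5R$. We may assume that $R\ge100(n+s)$, so that the previous sections apply. Recall that $D$ and $H$ are $O(n+s)$.

\begin{proof}[Proof of Theorem~\ref{opt}]
Apply Proposition~\ref{decay} with $x_0=D+1$ and $\max(n,L)$ in place of $L$. It gives $R=O(s+(n+L)\log(n+s+L))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{retreat}, the hypothesis of Proposition~\ref{decay} holds for some $L=O(nH^{3/4})$, with $x_0=D+M+L+1$. Hence $R=O(s+n(n+s)^{3/4}\log(n+s))$.
\end{proof}

For small seeds, the whole gap between Theorem~\ref{main} and the lower bound of~\cite{MR19} comes from Lemma~\ref{retreat}. A linear bound on retreats would close it.

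\begin{thebibliography}{10}
\bibitem{CFS} M. Cook, Y. Fu, R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. SODA 2011.
\bibitem{DPS} D. Doty, M. J. Patitz, S. M. Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science} 412, 2011.
\bibitem{IR} S. Ivanov, D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. ICALP 2026; arXiv:2405.18630.
\bibitem{MR13} P.-\'E. Meunier, D. Regnault. A pumping lemma for non-cooperative self-assembly. arXiv:1312.6668; see also arXiv:1610.07908.
\bibitem{MR19} P.-\'E. Meunier, D. Regnault. Non-cooperatively assembling large structures. DNA 25, 2019; arXiv:1902.02253.
\bibitem{MR21} P.-\'E. Meunier, D. Regnault. Directed non-cooperative tile assembly is decidable. DNA 27, 2021; see also arXiv:2011.09675.
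\bibitem{MRW} P.-\'E. Meunier, D. Regnault, D. Woods. The program-size complexity of self-assembled paths. STOC 2020; arXiv:2002.04012.
\bibitem{MW} P.-\'E. Meunier, D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. STOC 2017.
\bibitem{RW} P. W. K. Rothemund, E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.
\bibitem{Win} E. Winfree. \emph{Algorithmic self-assembly of DNA}. PhD thesis, Caltech, 1998.
\end{thebibliography}
\end{document}
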